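\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newdefinition{defi}{Definition}
\newdefinition{remark}{Remark}
\biboptions{sort,compress}

\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\Hg}{\mathbb{H}^{(\frac{d}{2},\gamma)}(\mathbb{S}^{d})}
\newcommand{\Hs}{\mathbb{H}^{s}(\mathbb{S}^{d})}
\newcommand{\wce}{\mathrm{wce}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\begin{frontmatter}

\title{Upper and lower estimates for integration errors on spheres
via the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grabner and Stepanyuk proved that well-separated spherical $t$-designs with
$N\asymp t^{d}$ points have worst-case integration error of exact order
$N^{-1/2}(\ln N)^{-\gamma+1/2}$ in the logarithmically weighted Sobolev space
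$\Hg$, $\gamma>\frac12$. We give a short proof of this theorem that does not
need separation. Both estimates are read off from the closed form of the
Poisson kernel: the lower one from its diagonal, the upper one from Harnack's
inequality. The same formula gives the lower bound of Geng, Ling, Li and Wang
for rules with arbitrary real weights.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{intro}

Throughout, $d\geq2$, $\Sd$ is the unit sphere of $\mathbb{R}^{d+1}$, and
$\sigma_d$ is its rotation-invariant probability measure. Given nodes
$X_N=\{\bx_1,\dots,\bx_N\}\subset\Sd$ and real weights
$\omega_1,\dots,\omega_N$ with sum $1$, we compare
\[
Q[X_N,\omega](f):=\sum_{i=1}^{N}\omega_i f(\bx_i)
\qquad\text{with}\qquad
\mathrm{I}(f):=\int_{\Sd}f\,d\sigma_d .
\]
If all weights equal $1/N$, the rule is written $Q[X_N]$. On a Banach space
$B$ of continuous functions, the quality of a rule $Q$ is measured by its
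worst-case error
\[
\wce(Q;B):=\sup_{\|f\|_B\leq1}|Q(f)-\mathrm{I}(f)|.
\]

For the Sobolev spaces $\Hs$, $s>\frac d2$, the best possible order is
$N^{-s/d}$, by work of Brauchart, Hesse and Sloan \cite{BH,Hesse,HS}. Grabner
and Stepanyuk \cite{GS} reached the endpoint $s=\frac d2$ by introducing
spaces $\Hg$, $\gamma>\frac12$, with an additional logarithmic weight. Their
main theorem \cite[Theorem~1]{GS} says that well-separated spherical
$t$-designs with $N\asymp t^d$ points satisfy
\begin{equation}\label{main}
C^{(1)}N^{-\frac12}(\ln N)^{-\gamma+\frac12}
\leq\wce(Q[X_N];\Hg)
\leq C^{(2)}N^{-\frac12}(\ln N)^{-\gamma+\frac12}.
\end{equation}
We give a short proof of \eqref{main}. Beyond the basic properties of spherical
harmonics, it uses only the formula for the Poisson kernel.

Section~\ref{prelim} recalls that formula and expresses the worst-case error
in terms of spherical harmonics.

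Section~\ref{designs} contains the whole proof of \eqref{main}. The original
proof combines iterated Abel summation, asymptotics of Jacobi polynomials and
estimates from \cite{BH} for singular sums over the nodes. The recent paper
\cite{Step} follows the same scheme for smoothness above $\frac d2$. A second
proof is contained in the work of Geng, Ling, Li and Wang \cite{GLLW}. They
obtain the upper bound from an error estimate for weighted least squares
approximation on Marcinkiewicz--Zygmund families, and the lower bound from the
Schur product technique of \cite{Vyb,HKNV,KV}. None of these tools is used in
Section~\ref{designs}, and we never count nodes in spherical caps. Instead we
bound one function, the Poisson energy $F(u)$ of the rule, from both sides.
Its diagonal terms give $F(u)\geq N^{-1}u^{-d}$. Harnack's inequality and
exactness give $F(u)\ll t^{-d}u^{-d}$ for $u\leq1/t$. Integration in $u$ then
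yields \eqref{main}.

In Section~\ref{lower} we add one trace inequality and obtain the lower bound
in \eqref{main} for every $N$-point rule. This was conjectured in \cite{GS}
and first proved in \cite{GLLW}. In Section~\ref{QMC} we reprove the result of
\cite{GS} that QMC designs for $\Hs$ attain the upper bound in \eqref{main}.

Several ingredients have close precedents. Brandolini et al.\ \cite{BCCGST}
and Brauchart et al.\ \cite{BSSW} write Sobolev errors as superpositions of
heat kernel energies, and compare these energies at different times in order
to pass to lower smoothness. The same method appears in \cite[Section~5]{GS}.
Keeping only the diagonal of a positive kernel is a classical device; see
\cite{BD} for the sphere. Steinerberger \cite{Stein} plays it off against the
decay of the heat flow that exactness provides. The simplification here has two
sources. The Poisson kernel makes the comparison of scales evident, and an
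absorption argument (Lemma~\ref{lem3}) replaces the regularity theorem of
Reimer \cite{Reimer} for positive rules. We are not aware of an earlier use of
this argument for cubature.

\section{Preliminaries}
\label{prelim}

\subsection{Notation}

We write $a\ll b$, or $b\gg a$, if $a\leq Cb$, and $a\asymp b$ if
$a\ll b\ll a$. Unless stated otherwise, the constants depend only on $d$ and
$\gamma$.

Let $Y_{\ell,k}$, $1\leq k\leq Z(d,\ell)$, be a real
$\mathbb{L}_2(\sigma_d)$-orthonormal basis of the spherical harmonics of degree
$\ell$, with $Y_{0,1}=1$. We have $Z(d,\ell)\asymp(\ell+1)^{d-1}$, and the
addition theorem reads
\[
\sum_{k=1}^{Z(d,\ell)}Y_{\ell,k}(\bx)Y_{\ell,k}(\by)
=Z(d,\ell)P_\ell^{(d)}(\langle\bx,\by\rangle),
\]
where $P_\ell^{(d)}$ is the generalised Legendre polynomial and
$|P_\ell^{(d)}|\leq1$ on $[-1,1]$; see \cite{Mueller}. To a rule
$Q=Q[X_N,\omega]$ we attach the numbers
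\[
E_\ell:=\sum_{k=1}^{Z(d,\ell)}Q(Y_{\ell,k})^2
=\sum_{i,j=1}^{N}\omega_i\omega_j
Z(d,\ell)P_\ell^{(d)}(\langle\bx_i,\bx_j\rangle).
\]
Thus $E_0=1$ and $0\leq E_\ell\leq Z(d,\ell)(\sum_i|\omega_i|)^2$.

\subsection{The Poisson kernel}

For $0\leq r<1$ and $\bx,\by\in\Sd$ one has the classical expansion
\cite{Mueller}
\[
\sum_{\ell=0}^{\infty}r^\ell Z(d,\ell)P_\ell^{(d)}(\langle\bx,\by\rangle)
=\frac{1-r^2}{\big((1-r)^2+r|\bx-\by|^2\big)^{\frac{d+1}{2}}}.
\]
Put $r=1-u$ with $0<u\leq1$, and apply the rule in both variables. This gives
two expressions for the \emph{Poisson energy} of the rule:
\begin{equation}\label{F}
F(u):=1+\sum_{\ell=1}^{\infty}(1-u)^\ell E_\ell=\frac{2-u}{u^d}\,G(u),
\end{equation}
where
\begin{equation}\label{G}
G(u):=\sum_{i,j=1}^{N}\omega_i\omega_j
\Big(1+\frac{1-u}{u^2}\,|\bx_i-\bx_j|^2\Big)^{-\frac{d+1}{2}}.
\end{equation}

\subsection{The function spaces and the worst-case error}

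Let $\gamma>\frac12$, $\lambda_\ell:=\ell(\ell+d-1)$ and
$w_\ell:=(1+\lambda_\ell)^{\frac d2}(\ln(3+\lambda_\ell))^{2\gamma}$, so that
\begin{equation}\label{w}
w_\ell\asymp\ell^d(\ln e\ell)^{2\gamma},\qquad \ell\geq1.
\end{equation}
With $\hat f_{\ell,k}:=\mathrm{I}(fY_{\ell,k})$, the space $\Hg$ of \cite{GS}
is defined by the norm
\[
\|f\|^2:=\sum_{\ell=0}^{\infty}w_\ell
\sum_{k=1}^{Z(d,\ell)}|\hat f_{\ell,k}|^2 .
\]
Replacing $w_\ell$ by $(1+\lambda_\ell)^s$ gives $\Hs$.

Since $\sum_\ell Z(d,\ell)/w_\ell<\infty$, the Cauchy--Schwarz inequality and
the addition theorem show that the expansion of any $f\in\Hg$ converges
uniformly. Hence
$Q(f)-\mathrm{I}(f)=\sum_{\ell\geq1}\sum_k\hat f_{\ell,k}Q(Y_{\ell,k})$. The
norm of this functional is given by
\begin{equation}\label{wce}
\wce(Q;\Hg)^2=\sum_{\ell=1}^{\infty}\frac{E_\ell}{w_\ell}.
\end{equation}

\section{Upper and lower bounds for $t$-designs}
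\label{designs}

\begin{defi}
A rule $Q$ is \emph{exact to degree} $t\in\mathbb{N}$ if $Q(p)=\mathrm{I}(p)$
whenever $p$ is a polynomial of degree at most $t$. Equivalently,
$E_1=\dots=E_t=0$. The set $X_N$ is a \emph{spherical $t$-design} \cite{DGS}
if $Q[X_N]$ is exact to degree $t$.
\end{defi}

Designs with $N\asymp t^d$ points exist by \cite{BRV}. The following statement
is the theorem of Grabner and Stepanyuk without its separation hypothesis.

\begin{thm}\label{thm1}
Let $d\geq2$, $\gamma>\frac12$ and $c_0>0$. Every spherical $t$-design $X_N$
with $N\leq c_0t^d$ satisfies \eqref{main}. The constant $C^{(1)}>0$ depends
only on $d$ and $\gamma$, and $C^{(2)}$ depends only on $d$, $\gamma$ and
$c_0$.
\end{thm}

We prove it in a more general form.

\begin{thm}\label{thm2}
Let $d\geq2$ and $\gamma>\frac12$, and let $Q$ be an $N$-point rule with
nonnegative weights. Then
\begin{equation}\label{low}
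\wce(Q;\Hg)^2\gg N^{-1}(\ln eN)^{1-2\gamma}.
\end{equation}
If $Q$ is also exact to degree $t$, then
\begin{equation}\label{up}
\wce(Q;\Hg)^2\ll t^{-d}(\ln et)^{1-2\gamma}.
\end{equation}
\end{thm}

There are three lemmas. The first links the error \eqref{wce} to the energy
\eqref{F} through the density
\[
\rho(u):=u^{d-1}\Big(\ln\frac eu\Big)^{-2\gamma},\qquad 0<u\leq1.
\]
The other two estimate the energy.

\begin{lemma}\label{lem1}
For all $\ell\geq1$,
\[
\frac1{w_\ell}\ll\int_0^{1/\ell}(1-u)^\ell\rho(u)\,du
\leq\int_0^{1}(1-u)^\ell\rho(u)\,du\ll\frac1{w_\ell}.
\]
\end{lemma}

\begin{lemma}\label{lem2}
If the weights are nonnegative, then for $0<u\leq v\leq1$,
\[
\frac1N\leq u^dF(u)\leq2v^dF(v).
\]
\end{lemma}

The second inequality is a form of Harnack's inequality for positive harmonic
functions in the ball.

\begin{lemma}\label{lem3}
If the weights are nonnegative and the rule is exact to degree $t$, then
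\[
u^dF(u)\leq4(2d+4)^d\,t^{-d},\qquad 0<u\leq\frac1t.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem1}]
On the interval $[\frac1{4\ell},\frac1{2\ell}]$ we have
$(1-u)^\ell\geq1-\ell u\geq\frac12$ and, by \eqref{w},
$\rho(u)\asymp\ell/w_\ell$. This gives the first inequality. For the last one,
note that for $0<u\leq1$,
\[
\ln e\ell=\ln\frac eu+\ln\ell u\leq(1+\ell u)\ln\frac eu .
\]
Together with $(1-u)^\ell\leq e^{-\ell u}$ and the substitution $y=\ell u$,
this yields
\[
\int_0^1(1-u)^\ell\rho(u)\,du
\leq\frac{1}{\ell^{d}(\ln e\ell)^{2\gamma}}
\int_0^\infty e^{-y}y^{d-1}(1+y)^{2\gamma}\,dy\ll\frac1{w_\ell}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Every term of \eqref{G} is nonnegative and nondecreasing in $u$. The diagonal
terms add up to $\sum_i\omega_i^2\geq1/N$. Hence $1/N\leq G(u)\leq G(v)$. It
remains to note that $G(u)\leq u^dF(u)\leq2G(u)$ on $(0,1]$, by \eqref{F}.
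\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
Put $v:=\min\{1,(2d+4)/t\}$, so that $v\geq1/t$. By Lemma~\ref{lem2} it
suffices to show that $F(v)\leq2$. Since $F(1)=1$, we may assume $vt=2d+4$.
For $\ell>t$,
\[
(1-v)^\ell\leq\Big(1-\frac v2\Big)^{2\ell}
\leq e^{-(d+2)}\Big(1-\frac v2\Big)^{\ell}.
\]
By exactness, only such $\ell$ contribute to the series in \eqref{F}. Applying
Lemma~\ref{lem2} with $u=v/2$, we obtain
\[
F(v)\leq1+e^{-(d+2)}F\Big(\frac v2\Big)
\leq1+e^{-(d+2)}2^{d+1}F(v)\leq1+\frac12F(v).
\]
As $F(v)$ is finite, $F(v)\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Both bounds come from the integral
\begin{equation}\label{int}
\int_0^a u^{-d}\rho(u)\,du=\frac1{2\gamma-1}\Big(\ln\frac ea\Big)^{1-2\gamma},
\qquad 0<a\leq1.
\end{equation}
Sums and integrals may be interchanged below because all terms are
nonnegative.

Let $a:=(2N)^{-1/d}$. For $u\leq a$, Lemma~\ref{lem2} gives
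$F(u)-1\geq N^{-1}u^{-d}-1\geq(2N)^{-1}u^{-d}$. By Lemma~\ref{lem1},
\[
\sum_{\ell\geq1}\frac{E_\ell}{w_\ell}
\gg\int_0^1(F(u)-1)\rho(u)\,du
\geq\frac1{2N}\int_0^a u^{-d}\rho(u)\,du
\gg N^{-1}(\ln eN)^{1-2\gamma}.
\]
In view of \eqref{wce}, this is \eqref{low}.

If $Q$ is exact to degree $t$, only the terms with $\ell>t$ remain in
\eqref{wce}. For these $1/\ell<1/t$, so Lemmas~\ref{lem1} and~\ref{lem3} give
\begin{equation}\label{tail}
\sum_{\ell>t}\frac{E_\ell}{w_\ell}
\ll\int_0^{1/t}F(u)\rho(u)\,du
\ll t^{-d}\int_0^{1/t}u^{-d}\rho(u)\,du
\ll t^{-d}(\ln et)^{1-2\gamma}.
\end{equation}
This is \eqref{up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
A design has $N\geq2$ points, so $\ln eN\asymp\ln N$, and \eqref{low} is the
lower bound. From $N\leq c_0t^d$ we get $t^{-d}\leq c_0/N$ and
$\ln N\leq(d+|\ln c_0|)\ln et$. Hence \eqref{up} gives the upper bound.
\end{proof}

\begin{remark}
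In \cite{GS} the constant $c_0$ is implicit in the standing assumption
$N\asymp t^d$. For well-separated designs, that is, when
$|\bx_i-\bx_j|\geq cN^{-1/d}$ for $i\neq j$, it affects only a term of lower
order. To see this, let $O$-constants depend also on $c$ and $c_0$, and let
$u\leq1/t\leq\frac12$. Since $t|\bx_i-\bx_j|\geq c\,c_0^{-1/d}$, each
off-diagonal term of $G(u)$ is $O((tu)^{d+1})$ times the corresponding term of
$G(1/t)$. By Lemma~\ref{lem3}, $G(1/t)\ll t^{-d}$, and so
$F(u)\leq2N^{-1}u^{-d}+O(tu)$. The first inequality in \eqref{tail} now gives
\[
\wce(Q[X_N];\Hg)^2\leq C_{d,\gamma}N^{-1}(\ln t)^{1-2\gamma}
+O\big(N^{-1}(\ln t)^{-2\gamma}\big).
\]
Thus for all large $t$ one can take $C^{(2)}$ to depend on $d$ and $\gamma$
alone.
\end{remark}

\section{Lower bounds for arbitrary weights}
\label{lower}

The sign condition on the weights can be dropped from \eqref{low}.

\begin{thm}[Geng, Ling, Li and Wang \cite{GLLW}]\label{thm3}
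Let $d\geq2$ and $\gamma>\frac12$. Then \eqref{low} holds for every $N$-point
rule $Q[X_N,\omega]$ with real weights.
\end{thm}

As in \cite{HKNV,KV,GLLW}, the key is Vyb\'iral's inequality \cite{Vyb} for
the entrywise square of a positive semidefinite matrix. It applies directly
here, because the Poisson kernel is the square of a positive definite kernel.
We include the usual trace proof of the inequality.

\begin{proof}[Proof of Theorem~\ref{thm3}]
The proof of \eqref{low} used nonnegativity of the weights only to show
$G(u)\geq1/N$. We prove this for real weights. Put $b:=(1-u)/u^2$ and
$q:=2b/(1+2b)\in[0,1)$, and consider the matrix
\[
M_{ij}:=\big(1+b|\bx_i-\bx_j|^2\big)^{-\frac{d+1}4}
=(1+2b)^{-\frac{d+1}4}\big(1-q\langle\bx_i,\bx_j\rangle\big)^{-\frac{d+1}4}.
\]
By the binomial series, $M$ is a nonnegative combination of the Gram matrices
$(\langle\bx_i^{\otimes k},\bx_j^{\otimes k}\rangle)_{i,j}$, $k\geq0$. So $M$
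is positive semidefinite with unit diagonal, and
$M_{ij}=\langle\bv_i,\bv_j\rangle$ for some unit vectors
$\bv_1,\dots,\bv_N\in\mathbb{R}^N$. The symmetric $N\times N$ matrix
$A:=\sum_i\omega_i\bv_i\bv_i^{T}$ has trace $1$. The Cauchy--Schwarz
inequality for its eigenvalues gives
\[
G(u)=\sum_{i,j=1}^N\omega_i\omega_jM_{ij}^2=\operatorname{tr}(A^2)
\geq\frac{(\operatorname{tr}A)^2}{N}=\frac1N.
\qedhere
\]
\end{proof}

\begin{remark}
The space enters these proofs only through Lemma~\ref{lem1} and \eqref{int}.
For $s>\frac d2$, Lemma~\ref{lem1} holds, with the same proof, for the weights
$(1+\lambda_\ell)^s$ and the density $\rho(u)=u^{2s-1}$. The integral in
\eqref{int} then equals $a^{2s-d}/(2s-d)$. We therefore recover the bounds of
\cite{BH,Hesse,HS} as well: $\wce(Q;\Hs)\gg N^{-s/d}$ for all rules, and
$\wce(Q;\Hs)\ll t^{-s}$ for rules with nonnegative weights that are exact to
degree $t$. Here the constants depend on $d$ and $s$.
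\end{remark}

\section{QMC designs}
\label{QMC}

\begin{defi}
Let $s>\frac d2$. Following \cite{BSSW}, sets $X_N$ with $N\to\infty$ are
called \emph{QMC designs for} $\Hs$ if $\wce(Q[X_N];\Hs)\leq cN^{-s/d}$ with
$c$ independent of $N$.
\end{defi}

\begin{thm}[{Grabner and Stepanyuk \cite[Theorem~5]{GS}}]\label{thm4}
QMC designs for $\Hs$ satisfy the upper bound in \eqref{main} for every
$\gamma>\frac12$, with $C^{(2)}$ depending on $d$, $\gamma$, $s$ and $c$.
\end{thm}

\begin{proof}
Let constants depend also on $s$ and $c$, and put $n:=N^{1/d}$. By the
analogue of \eqref{wce} for $\Hs$, the hypothesis gives
$\sum_{\ell\geq1}\ell^{-2s}E_\ell\ll n^{-2s}$. Since
$(1-1/n)^\ell\leq e^{-\ell/n}\ll(n/\ell)^{2s}$, it follows that $F(1/n)\ll1$.
By Lemma~\ref{lem2}, $u^dF(u)\ll n^{-d}$ for $u\leq1/n$, so \eqref{tail} holds
with $n$ in place of $t$. For $1\leq\ell\leq n$ we have
$\ell^{2s}/w_\ell\ll n^{2s-d}(\ln en)^{-2\gamma}$, because $2s>d$. The
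remaining terms of \eqref{wce} therefore contribute
$\ll n^{-d}(\ln en)^{-2\gamma}$.
\end{proof}

\end{document}
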